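\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\amult}{amult}

\title{Primary Ideals and their Differential Equations\\ in Every Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
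Cid-Ruiz, Homs and Sturmfels classified the primary ideals of a polynomial ring over a field of characteristic zero by punctual Hilbert schemes, inverse systems and Noetherian operators. We prove their representation theorem over every field and over the integers. In mixed characteristic, a primary ideal of multiplicity $m$ is cut out by $m$ equations built from differential operators and a $p$-derivation. Over any field, we find the least number and the least orders of operators that describe an ideal or a module. We also show that an affine algebra has enough differential operators of its own to describe all primary ideals exactly when it is locally $D$-simple.
\end{abstract}

\section{Introduction}\label{sec1}

The idea of testing membership in a polynomial ideal by differential equations goes back to Gr\"obner \cite{Gro}. Ehrenpreis \cite{Ehr} and Palamodov \cite{Pal} carried it out over $\mathbb{C}$, on the way to their Fundamental Principle for linear PDE. They showed that a $P$-primary ideal consists of the polynomials $f$ with $A_i\bullet f\in P$, for finitely many \emph{Noetherian operators} $A_i$. Algebraic existence theorems are due to Brumfiel \cite{Bru}, to Oberst \cite{Obe} for polynomial rings over any field, and to Cid-Ruiz \cite{Cid} for algebras over a domain $\Lambda$ and primes with $P\cap\Lambda=0$. Cid-Ruiz, Homs and Sturmfels \cite[Theorem 2.1]{CHS} passed from existence to classification. Over a field of characteristic zero, they matched the $P$-primary ideals of multiplicity $m$ with points of a punctual Hilbert scheme, with inverse systems, and with bimodules of differential operators. Each such bimodule yields $m$ Noetherian operators.

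The subject has since grown in three directions. Chen and Cid-Ruiz \cite{CC} extended the classification to submodules, still in characteristic zero. Cid-Ruiz and Sturmfels \cite{CS} allowed embedded primes. Over a perfect field, they proved that the arithmetic multiplicity is the least size of a system of operators that stays valid after localizing at each associated prime. De Stefani, Grifo and Jeffries \cite{DGJ1,DGJ2} reached imperfect fields and mixed characteristic in the case of symbolic powers. Their tools are derivatives of the coefficients and the $p$-derivations of Joyal \cite{Joy} and Buium \cite{Bui}. We know of no earlier differential description of general primary ideals that contain a power of $p$ in $\ZZ[x_1,\ldots,x_n]$.

Here is an example of such a description, to which we shall return. Fix a prime number $p$. In $\ZZ[x_1,x_2]$ consider
\begin{equation}\label{eq:run}
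P=\langle p,\,x_1\rangle\qquad\text{and}\qquad Q=\langle x_1^2-px_2,\ px_1,\ p^2\rangle .
\end{equation}
The quotient by $Q$ is $(\ZZ/p^2)[x_2]\oplus\FF_p[x_2]\,x_1$, so $Q$ is $P$-primary of multiplicity $3$. Conditions of the form $A\bullet f\in P$ cannot define $Q$, because $f=p$ satisfies all of them. We bring in the $p$-derivation $\delta(f)=\bigl(f(x_1^p,x_2^p)-f^p\bigr)/p$. Then $Q$ is defined by three equations:
\begin{equation}\label{eq:run2}
Q=\Bigl\{f \,:\ f\in P,\quad \frac{\partial f}{\partial x_1}\in P,\quad
\delta\Bigl(f-x_1\frac{\partial f}{\partial x_1}+px_2\cdot\frac12\frac{\partial^2 f}{\partial x_1^2}\Bigr)\in P\Bigr\}.
\end{equation}

Our main result, Theorem \ref{thm:main}, is the full representation theorem for all primes and all primary submodules, over any field and over rings such as $\ZZ$ and $\ZZ_p$. Two further theorems address the two problems posed in the introduction of \cite{CS}. Theorem \ref{thm:count} gives the least number of operators over an arbitrary field, with no condition on localizations, and it minimizes all their orders at the same time. Theorem \ref{thm:sing} identifies the affine algebras whose own differential operators describe all primary ideals. One might hope that Noetherian operators with values in $R/P$ exist in all excellent $\QQ$-algebras $R$. Example \ref{ex:excellent} shows that they do not.

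Section \ref{sec2} states the representation theorem and explains the objects in it. Section \ref{sec3} establishes the bijections, and Section \ref{sec4} derives the equations. In Section \ref{sec5} we count operators, and in Section \ref{sec6} we turn to singular rings.

\section{Characterizing Primary Submodules}\label{sec2}

Our coefficient ring $\Lambda$ is of one of the following kinds:
\begin{enumerate}[(I)]
\item an arbitrary field;
\item a principal ideal domain of characteristic zero whose residue fields at maximal ideals are finite, such as $\ZZ$ or the ring of integers of a $p$-adic field;
\item a complete discrete valuation ring of characteristic zero whose uniformizer is a prime number $p$, with any residue field.
\end{enumerate}
Fix a prime ideal $P$ in $R=\Lambda[x_1,\ldots,x_n]$. Put $\mm=PR_P$ and $\FF=R_P/\mm$. The \emph{multiplicity} of a $P$-primary submodule $U\subset R^r$ is the length of $(R^r/U)_P$. Let $\pi$ generate $P\cap\Lambda$, with $\pi\in\{0,p\}$ in case (III). Choose $g_1,\ldots,g_k\in P$ that form a regular system of parameters in $R_P/\pi R_P$, and set
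\[
V=R_P/\langle g_1,\ldots,g_k\rangle .
\]
If $\pi=0$ then $V=\FF$, and we put $E=\FF$. If $\pi\neq0$ then $V$ is a discrete valuation ring with uniformizer $\pi$ and residue field $\FF$, and we put $E=V[1/\pi]/V$. The remaining notation is explained after the theorem.

\begin{theorem}\label{thm:main}
For all $m,r\geq1$ there are explicit bijections between these four sets:
\begin{enumerate}[(a)]
\item $P$-primary submodules $U\subset R^r$ of multiplicity $m$;
\item submodules of colength $m$ in $V[[y_1,\ldots,y_k]]^r$;
\item $V$-submodules of length $m$ in $E\{z_1,\ldots,z_k\}^r$ that are closed under differentiation;
\item sub-bimodules of the Weyl-Noether module $E\otimes_R D^r$ that have length $m$ over $V$.
\end{enumerate}
Write the bimodule in (d) as a direct sum of cyclic $V$-modules of lengths $e_1,\ldots,e_s$. Their generators give operators $A_1,\ldots,A_s\in D^r$ such that $U$ is defined by $e_1+\cdots+e_s=m$ equations:
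\begin{equation}\label{eq:main}
U=\bigl\{w\in R^r:\ \delta^j(A_i\bullet w)\in P\ \text{ for } 1\le i\le s \text{ and } 0\le j<e_i\bigr\}.
\end{equation}
If $\pi=0$ then all $e_i$ equal $1$, so $\delta$ does not occur, and the $A_i$ are $m$ Noetherian operators for $U$.
\end{theorem}

Taking preimages in $R^r$, the theorem covers the primary submodules of all finitely generated $R$-modules. In particular, it covers the primary ideals in all finitely generated $\Lambda$-algebras. For a field of characteristic zero it is \cite[Theorem 2.1]{CHS} when $r=1$, and it is the main theorem of \cite{CC} for general $r$.

We begin with the ring $D$. An additive map $A$ between $R$-modules is a \emph{differential operator of order $\le\ell$} if all its $(\ell+1)$-fold brackets with elements of $R$ vanish. Here $[A,f](w)=A(fw)-fA(w)$. Let $\kappa$ be the field of fractions of $\Lambda/\pi\Lambda$. If $\FF$ is separable over $\kappa$, then the \emph{coordinates} of $R$ are $x_1,\ldots,x_n$. This always happens in case (II), and over perfect fields. Otherwise $\kappa=\Lambda/\pi\Lambda$ has characteristic $p$, and the coordinates are the $x_i$ together with elements $t_\lambda\in\Lambda$ that lift a $p$-basis of $\kappa$. Lemma \ref{lem:taylor} selects $k$ coordinates $v_1,\ldots,v_k$ that are transversal to $P$. It also supplies the divided power derivatives $\partial^{(\alpha)}$ in these coordinates, which play the role of $\partial_v^\alpha/\alpha!$. The \emph{relative Weyl algebra} is
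\[
D=\bigoplus_{\alpha\in\NN^k}R\,\partial^{(\alpha)} .
\]
We view the elements of $D^r$ as operators $R^r\to R$. The Weyl-Noether module $E\otimes_RD^r$ is a left $V$-module through $E$. It is a right $R$-module by composition with multiplication maps.

In part (c), $E\{z_1,\ldots,z_k\}=\bigoplus_\alpha E\,z^{[\alpha]}$ is the module of divided power polynomials. Differentiation by $z_i$ lowers the exponent $\alpha_i$ by one, and it gives zero if $\alpha_i=0$. For $\pi=0$, the objects in (b) are the $\FF$-points of a punctual Quot scheme, which is a Hilbert scheme if $r=1$.

It remains to define $\delta$ when $\pi\ne0$. Fix a power $q>1$ of the characteristic of $\FF$ and a ring endomorphism $\varphi$ of $R$ with $\varphi(\pi)=\pi$ and $\varphi(f)\equiv f^q$ modulo $\pi$. Set
\[
\delta(f)=\frac{\varphi(f)-f^q}{\pi}.
\]
In case (II) one can take $q=|\Lambda/\pi\Lambda|$ and $\varphi(f)=f(x_1^q,\ldots,x_n^q)$. In case (III) one can take $q=p$, lift the Frobenius to $\Lambda$, and send $x_i$ to $x_i^p$. The operators $A_i$ that we construct work for every choice of $\varphi$.

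\begin{example}\label{ex:run}
In (\ref{eq:run}) we take $g_1=v_1=x_1$, so that $V=\ZZ[x_2]_{\langle p\rangle}$. The ideal in (b) is $\langle y^2-px_2,\,py,\,p^2\rangle$. The module in (c) is the direct sum of the cyclic modules generated by
\[
p^{-2}\bigl(1+px_2z^{[2]}\bigr)\qquad\text{and}\qquad p^{-1}z^{[1]} .
\]
Thus $(e_1,e_2)=(2,1)$. The construction in Section \ref{sec4} gives $A_1=(1-x_1\partial^{(1)})(1+px_2\partial^{(2)})$ and $A_2=\partial^{(1)}$. Terms of $A_1$ with coefficients in $P^2$ have no effect on (\ref{eq:main}). Dropping them, we get (\ref{eq:run2}).
\end{example}

\begin{example}\label{ex:insep}
Let $\Lambda=\FF_p(t)$ and $P=\langle x^p-t\rangle\subset\Lambda[x]$. The transversal coordinate is $v_1=t$, and $P^m$ has the Noetherian operators $\partial_t^{(j)}$ for $j<m$. Part (d) would be false with $\Lambda$-linear operators. Indeed, the only two-dimensional sub-bimodule of $\bigoplus_j\FF\,\partial_x^{(j)}$ is spanned by $1$ and $\partial_x$. It defines $P$ and not $P^2$.
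\end{example}

Embedded primes can be handled as well. For a finitely generated module $M$, let $\mult_M(P)$ be the length of $H^0_P(M_P)$, the largest submodule of finite length in $M_P$. The sum of these numbers over all associated primes is the \emph{arithmetic multiplicity} $\amult(M)$, as in \cite{CS}.

\begin{corollary}\label{cor:all}
Let $U\subset R^r$ be any submodule and $M=R^r/U$. Then $U$ is defined by $\amult(M)$ equations of the form $\delta^j(A\bullet w)\in P$, namely $\mult_M(P)$ equations for each associated prime $P$ of $M$. Here $\delta$ depends on $P\cap\Lambda$, and $j=0$ if $P\cap\Lambda=0$.
\end{corollary}

\section{Quot Schemes and Inverse Systems}\label{sec3}

In this section we construct the bijections in Theorem \ref{thm:main}. The plan is that of \cite{CHS,CC}, with $V$ in the place of $\FF$. The first step is a form of Zariski's mixed Jacobian criterion \cite{Zar}.

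\begin{lemma}\label{lem:taylor}
There are coordinates $v_1,\ldots,v_k$ and a ring homomorphism
\[
\tau:R\to R[[y_1,\ldots,y_k]],\qquad f\mapsto\sum_\alpha(\partial^{(\alpha)}\bullet f)\,y^\alpha,
\]
with the following properties:
\begin{enumerate}[(i)]
\item $\partial^{(0)}=1$, $\ \tau(\pi)=\pi$, and $\tau(v_i)=v_i+y_i$;
\item $\partial^{(\alpha)}\partial^{(\beta)}=\binom{\alpha+\beta}{\alpha}\partial^{(\alpha+\beta)}$;
\item $\det(\partial g_i/\partial v_j)\notin P$, where $\partial/\partial v_j$ is the coefficient of $y_j$ in $\tau$.
\end{enumerate}
If $\FF$ is separable over $\kappa$ then $\tau$ is $\Lambda$-linear.
\end{lemma}

\begin{proof}
The ring $R'=R_P/\pi R_P$ is a localization of $\kappa[x_1,\ldots,x_n]$. Let $\mm'$ be its maximal ideal. Put $\kappa_0=\kappa$ if $\FF/\kappa$ is separable, and $\kappa_0=\FF_p$ otherwise. Since $\FF/\kappa_0$ is separable, the conormal map $\mm'/\mm'^2\to\Omega_{R'/\kappa_0}\otimes\FF$ is injective \cite[Theorems 25.2 and 26.9]{Mat}. The differentials of the coordinates form a basis of its target. Hence the Jacobian matrix of $g_1,\ldots,g_k$ with respect to all coordinates has rank $k$ over $\FF$. Let $v_1,\ldots,v_k$ index a nonzero maximal minor.

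We let $\tau$ send $v_i$ to $v_i+y_i$ and fix all other coordinates. In the separable case this is the usual Taylor expansion. In the other case we must first define $\tau$ on $\Lambda$. The field $\kappa$ is formally \'etale over the polynomial ring over $\FF_p$ in its $p$-basis \cite[\S26]{Mat}. In case (III), it follows that $\Lambda$ is $p$-adically formally \'etale over $\ZZ[t_\lambda]$; see \cite[Theorem 28.10]{Mat}. So the prescribed values on the $t_\lambda$ extend uniquely to a homomorphism $\Lambda\to\Lambda[[y]]$ that is the identity modulo $\langle y\rangle$. We extend it to $R$ by the prescribed values on the $x_i$. By uniqueness, shifting by $y$ and then by $y'$ is the same as shifting by $y+y'$. This is (ii). Properties (i) and (iii) hold by construction.
\end{proof}

The multiplicativity of $\tau$ is the Leibniz rule
\begin{equation}\label{eq:leibniz}
\partial^{(\alpha)}\circ f=\sum_{\beta\le\alpha}(\partial^{(\beta)}\bullet f)\,\partial^{(\alpha-\beta)} .
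\end{equation}
Hence $\partial^{(\alpha)}$ has order $\le|\alpha|$. Evaluation at monomials in $v_1,\ldots,v_k$ shows that these operators are linearly independent over $R$. By (ii) and (\ref{eq:leibniz}), their span $D$ is a ring.

Let $S=V[[y_1,\ldots,y_k]]$, with maximal ideal $\nn=\langle\pi,y_1,\ldots,y_k\rangle$. Write $\overline f$ for the class in $V$ of $f\in R$. Reducing the coefficients of $\tau$ gives the homomorphism
\[
\gamma:R\to S,\qquad f\mapsto\sum_\alpha\overline{\partial^{(\alpha)}\bullet f}\;y^\alpha .
\]

\begin{proposition}\label{prop:iso}
For all $N\geq1$, the map $\gamma$ induces an isomorphism $R_P/\mm^N\cong S/\nn^N$.
\end{proposition}

\begin{proof}
The constant term of $\gamma(f)$ is $\overline f$. So $\gamma$ extends to a local homomorphism $R_P\to S$ that is the identity on residue fields. We have $\gamma(\pi)=\pi$ and $\gamma(g_i)\equiv\sum_j\overline{\partial g_i/\partial v_j}\,y_j$ modulo $\langle y\rangle^2$. By Lemma \ref{lem:taylor} (iii), these elements generate $\nn$. Both rings are regular of the same dimension, so $\gamma$ takes a regular system of parameters to a regular system of parameters. It is therefore an isomorphism on associated graded rings, and the claim follows.
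\end{proof}

\begin{proof}[Proof of the bijections in Theorem \ref{thm:main}]
\emph{(a) and (b).} Localization identifies the submodules in (a) with the submodules of colength $m$ in $R_P^r$. These contain $\mm^mR_P^r$, and those in (b) contain $\nn^mS^r$. Proposition \ref{prop:iso} thus gives the mutually inverse maps
\[
U\mapsto I=S\gamma(U)+\nn^mS^r\qquad\text{and}\qquad I\mapsto U=\gamma^{-1}(I).
\]

\emph{(b) and (c).} This is Macaulay duality over $V$. Let $y_i$ act on $E\{z\}$ as differentiation by $z_i$. The pairing $\langle\sum a_\alpha y^\alpha,\sum b_\alpha z^{[\alpha]}\rangle=\sum a_\alpha b_\alpha$ identifies $E\{z\}^r$, as an $S$-module, with the union of the modules $\Hom_V(S^r/\nn^NS^r,E)$. The functor $\Hom_V(-,E)$ is an exact duality on $V$-modules of finite length, and it preserves length. Lengths over $S$ and over $V$ agree. Hence
\[
I\mapsto W=I^\perp=\Hom_V(S^r/I,E)
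\]
is a bijection from (b) to (c), and $I$ is recovered as $W^\perp$.

\emph{(c) and (d).} Let $\omega:E\{z\}^r\to E\otimes_RD^r$ be the $V$-linear isomorphism given in each component by $b\,z^{[\alpha]}\mapsto b\otimes\partial^{(\alpha)}$. By (\ref{eq:leibniz}), we have $\omega(\xi)\cdot f=\omega(\gamma(f)\cdot\xi)$ for $f\in R$. So we must show that a $V$-submodule $W$ of finite length is stable under $\gamma(R)$ if and only if it is stable under $S$. Suppose it is stable under $\gamma(R)$. For $h\notin P$, the unit $\gamma(h)$ acts injectively on $W$, and hence bijectively. So $W$ is stable under $\gamma(R_P)$. Some power $\nn^N$ kills $W$, and $\gamma(R_P)$ maps onto $S/\nn^N$. Hence $W$ is stable under $S$. The converse is clear.
\end{proof}

An element $b\otimes B$ of the Weyl-Noether module defines the map $R^r\to E$, $w\mapsto(B\bullet w)\,b$. In these terms $\omega(\xi)(w)=\langle\gamma(w),\xi\rangle$. Therefore
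\begin{equation}\label{eq:sol}
U=\{w\in R^r:\ \eta(w)=0\ \text{ for all }\eta\in\omega(W)\}.
\end{equation}

\section{Proof of the Representation Theorem}\label{sec4}

The equations (\ref{eq:sol}) take values in $E$. We now convert them into conditions of membership in $P$. For $\pi\neq0$, let $\nu(f)\in\NN\cup\{\infty\}$ be the valuation of $\overline f\in V$. We need to compute $\nu$ by means of $\delta$. We first record how $\delta$ lowers the order of vanishing along $P$. This effect underlies the work in \cite{DGJ1}.

\begin{lemma}\label{lem:delta}
Let $\pi\ne0$, $f\in R$ and $a\geq1$.
\begin{enumerate}[(i)]
\item If $f\in\mm^a$ then $\delta(f)\in\mm^{a-1}$.
\item If $f\equiv\pi^au$ modulo $\mm^{a+1}$, for a unit $u\in R_P$, then $\delta(f)\equiv\pi^{a-1}\varphi(u)$ modulo $\mm^a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\varphi(h)\equiv h^q$ modulo $\pi$, the map $\varphi$ extends to a local endomorphism of $R_P$. Also, $R_P$ is regular and $\pi\in\mm\setminus\mm^2$, so $\pi h\in\mm^{b+1}$ implies $h\in\mm^b$. In both parts $f^q\in\mm^{a+1}$, and hence $\pi\delta(f)\equiv\varphi(f)$ modulo $\mm^{a+1}$. In (i) the right side lies in $\mm^a$. In (ii) it is congruent to $\pi^a\varphi(u)$. Now divide by $\pi$.
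\end{proof}

By itself, $\delta$ does not compute $\nu$, because the ideal $\langle g_1,\ldots,g_k\rangle$ need not be stable under $\delta$. The remedy is a differential operator that removes the dependence on the transversal directions.

\begin{proposition}\label{prop:proj}
Let $\pi\neq0$ and $e\geq1$. There is an operator $\Pi_e\in D$ such that, for all $f\in R$:
\begin{enumerate}[(i)]
\item $\delta^j(\Pi_e\bullet f)\in P$ for all $j<\min\{\nu(f),e\}$;
\item $\delta^{\nu(f)}(\Pi_e\bullet f)\notin P$ if $\nu(f)<e$.
\end{enumerate}
\end{proposition}

\begin{proof}
Use Proposition \ref{prop:iso} to choose $\zeta_1,\ldots,\zeta_k\in\mm$ with $\gamma(\zeta_i)\equiv y_i$ modulo $\nn^e$. Choose $h\in R\setminus P$ with $h\zeta^\alpha\in R$ for $|\alpha|<e$, and set
\[
\Pi_e=h\sum_{|\alpha|<e}(-\zeta)^\alpha\,\partial^{(\alpha)} .
\]
Lemma \ref{lem:taylor} (ii) and the binomial theorem give the following identity in $S$:
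\[
\sum_\alpha(-y)^\alpha\,\gamma(\partial^{(\alpha)}\bullet f)
=\sum_\beta\overline{\partial^{(\beta)}\bullet f}\;\sum_{\alpha\le\beta}\binom\beta\alpha(-y)^\alpha y^{\beta-\alpha}
=\overline f .
\]
Hence $\gamma(\Pi_e\bullet f)\equiv\gamma(h)\overline f$ modulo $\nn^e$. We pull this back along $R_P/\mm^e\cong S/\nn^e$. If $\nu(f)\ge e$ then $\Pi_e\bullet f\in\mm^e$. If $a=\nu(f)<e$ then $\Pi_e\bullet f\equiv\pi^au$ modulo $\mm^{a+1}$ for some unit $u$. Both claims follow by applying Lemma \ref{lem:delta} repeatedly.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Let $\eta_1,\ldots,\eta_s$ generate the cyclic summands of $\omega(W)$. We may multiply them by elements of $R\setminus P$ to clear denominators. If $\pi=0$, we then have $\eta_i=1\otimes A_i$ with $A_i\in D^r$, and (\ref{eq:sol}) is (\ref{eq:main}). If $\pi\neq0$, we have $\eta_i=\pi^{-e_i}\otimes B_i$ with $B_i\in D^r$, and (\ref{eq:sol}) reads
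\begin{equation}\label{eq:linear}
U=\{w\in R^r:\ \nu(B_i\bullet w)\geq e_i\ \text{ for } i=1,\ldots,s\}.
\end{equation}
By Proposition \ref{prop:proj}, the operators $A_i=\Pi_{e_i}B_i$ satisfy (\ref{eq:main}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
Let $P$ be associated to $M$, and put $H=H^0_P(M_P)$. By the Artin-Rees lemma, $H$ embeds in $M_P/\mm^NM_P$ for large $N$. The preimage $U'\subset R^r$ of $\mm^NM_P$ is $P$-primary and contains $U$. Let $I$ and $W$ correspond to $U'$. Then $H$ is an $S$-submodule of $S^r/I$, and $W$ maps onto $\Hom_V(H,E)$. Write the latter as a direct sum of cyclic modules of lengths $e_i$, so that $\sum e_i=\mult_M(P)$. Lift their generators to $\eta_i\in\omega(W)$ and clear denominators.

If $\pi=0$ then $\eta_i=1\otimes A_i$, and we impose $A_i\bullet w\in P$. If $\pi\neq0$ then $\eta_i=\pi^{-d_i}\otimes B_i$ with $d_i\ge e_i$, and we impose
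\[
\delta^j(\Pi_{d_i}B_i\bullet w)\in P\qquad\text{for } d_i-e_i\le j<d_i .
\]
These $\mult_M(P)$ equations hold on $U'$, and hence on $U$.

Now let $w\notin U$, and take $P$ minimal in the support of the class of $w$ in $M$. Then $P$ is associated to $M$, and $w$ gives a nonzero element of $H$. So $\eta_i(w)\neq0$ for some $i$. For $\pi=0$, this violates one of our equations. For $\pi\ne0$, we also have $\pi^{e_i}\eta_i(w)=0$, so $d_i-e_i\le\nu(B_i\bullet w)<d_i$. The equation with $j=\nu(B_i\bullet w)$ then fails, by Proposition \ref{prop:proj} (ii).
\end{proof}

\section{Counting Noetherian Operators}\label{sec5}

We now change the setting. Let $\KK$ be any field, $R$ an algebra essentially of finite type over $\KK$, and $M$ a finitely generated $R$-module. Operators are required to be $\KK$-linear. A \emph{differential description} of $M$ is a finite list of operators $M\to R/P$ that have no common nonzero solution. The prime $P$ may vary along the list. If $R$ is a polynomial ring and $M=R^r/U$, this amounts to defining $U$ by conditions $A\bullet w\in P$, where $A$ is a vector in the divided power Weyl algebra.

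For a prime $P$ with residue field $\FF$, let $H_j$ be the set of elements of $H^0_P(M_P)$ that are killed by all operators $M_P\to\FF$ of order $<j$. We shall see that $H_j$ is a submodule. Let $h_j(P)$ be its length, so that $h_0(P)=\mult_M(P)$.

\begin{theorem}\label{thm:count}
Let $\KK$ be an arbitrary field.
\begin{enumerate}[(i)]
\item $M$ has a differential description in which, for all $P$ and $j$, exactly $h_j(P)$ operators have target $R/P$ and order $\ge j$.
\item In every differential description of $M$, at least $h_j(P)$ operators have target $R/P$ and order $\geq j$.
\end{enumerate}
In particular, the least size of a differential description is $\amult(M)$.
\end{theorem}

For perfect $\KK$, the count for $j=0$ is the main result of \cite{CS}. The lower bound there applies only to descriptions that remain valid at each associated prime. The proof of (i) rests on the fact that an operator becomes linear on a submodule that its brackets kill. This idea appears in \cite{Bru}. It is used along a filtration, over any field, in \cite[Proposition 2.8]{CJ}.

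We recall some standard facts \cite[\S16.8]{EGA}, \cite[Lemmas 2.3 and 2.4]{CJ}. Operators on finitely generated modules commute with localization. Let $\MM$ be the kernel of the multiplication map $\FF\otimes_\KK R\to\FF$. Then
\begin{equation}\label{eq:dual}
\{\text{operators } M\to\FF \text{ of order}<j\}=\Hom_\FF\bigl((\FF\otimes_\KK M)/\MM^j(\FF\otimes_\KK M),\,\FF\bigr).
\end{equation}
Over any Noetherian ring, an operator $A:M\to N$ of order $\le\ell$ satisfies
\begin{equation}\label{eq:torsion}
A(\mathfrak a^{j+\ell}M)\subseteq\mathfrak a^jN\qquad\text{and}\qquad A\bigl(H^0_{\mathfrak a}(M)\bigr)\subseteq H^0_{\mathfrak a}(N)
\end{equation}
for each ideal $\mathfrak a$. For the second inclusion, suppose that $fw=0$. Expanding the $(\ell+1)$-fold bracket with $f$ gives $f^{\ell+1}A(w)=0$.

\begin{lemma}\label{lem:mono}
Let $R$ be essentially of finite type over an Artinian ring $\Lambda_0$. Let $A:M\to N$ be an injective $\Lambda_0$-linear differential operator between finitely generated $R$-modules. Then $\mult_M(P)\le\mult_N(P)$ for all primes $P$.
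\end{lemma}

\begin{proof}
By (\ref{eq:torsion}), we may replace $M$ and $N$ with $H^0_P(M)$ and $H^0_P(N)$. We must then compare the lengths of $M_P$ and $N_P$. Write $R$ as a localization of a subalgebra $R_0$ that is generated over $\Lambda_0$ by $x_1,\ldots,x_n$. Put $P_0=P\cap R_0$.

Consider an $R_0$-module $L$ that is killed by a power of $P_0$, with a fixed finite set of generators. Let $L_{\le d}$ be the $\Lambda_0$-span of their multiples by monomials of degree $\le d$. For large $d$, the length of $L_{\le d}$ is a polynomial in $d$ of degree at most $b=\dim R_0/P_0$. By additivity of degrees, its coefficient of $d^b$ is the length of $L_{P_0}$ times a positive constant that depends only on $P_0$.

Let $w_1,\ldots,w_r$ generate $M$, and let $M'$ be their $R_0$-span. Let $A_\beta$ be the iterated bracket of $A$ with $\beta_i$ copies of each $x_i$. Only finitely many $A_\beta$ are nonzero. Let $N'$ be the $R_0$-span of the elements $A_\beta(w_i)$. The identity
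\[
A(x^\alpha w_i)=\sum_{\beta\le\alpha}\binom\alpha\beta x^{\alpha-\beta}A_\beta(w_i)
\]
shows that $A$ embeds $M'_{\le d}$ in $N'_{\le d}$ for all $d$. Since $M'_{P_0}=M_P$ and $N'_{P_0}\subseteq N_P$, the lemma follows by comparing the coefficients of $d^b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
(i) Fix $P$. For $w\in H_j$, $f\in R_P$, and an operator $A:M_P\to\FF$ of order $\le j$, we have
\[
A(fw)=fA(w)+[A,f](w)=fA(w).
\]
So $H_j$ is a submodule, and the operators of order $\le j$ are $R_P$-linear on it. They embed $H_j/H_{j+1}$ in a product of copies of $\FF$. This quotient is thus a vector space, and we can select $h_j(P)-h_{j+1}(P)$ of these operators that give a basis of its dual. The selected operators are nonzero on $H_j$, so they have order exactly $j$.

The Noetherian local ring $R^*=(\FF\otimes_\KK R)_\MM$ is faithfully flat over $R_P$. Hence $M_P$ embeds in $M\otimes_RR^*$. By (\ref{eq:dual}), this embedding takes $H_j$ into $\MM^j(M\otimes_RR^*)$. Krull's intersection theorem gives $\bigcap_jH_j=0$, so $H_j=0$ for large $j$. A nonzero element of $H_0$ therefore lies in some $H_j\setminus H_{j+1}$, and one of the selected operators does not kill it.

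Multiply the selected operators by elements outside $P$, so that they map $M$ to $R/P$. Do this for all associated primes. Given $0\neq w\in M$, take $P$ minimal in the support of $w$. Then $w$ gives a nonzero element of $H^0_P(M_P)$, so our list has no common nonzero solution.

(ii) Let $M'\subseteq H^0_P(M)$ be the preimage of $H_j$. Then $\mult_{M'}(P)=h_j(P)$. In a given description, the operators with target $R/P$ and order $<j$ vanish on $M'$. The others define an injective operator $M'\to N$, where $N$ is the direct sum of their targets. Now $\mult_{R/P'}(P)$ is $1$ for $P'=P$, and it is $0$ for all other primes $P'$. So $\mult_N(P)$ is the number of operators with target $R/P$ and order $\ge j$. Lemma \ref{lem:mono} finishes the proof.
\end{proof}

The argument for (i) applies verbatim after localizing at any prime. Our list is thus a differential primary decomposition in the sense of \cite{CS}.

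\begin{example}
Let $R$ be a polynomial ring, let $\FF/\KK$ be separable, and let $M=R/Q$ for a $P$-primary ideal $Q$. Then $H_j=\mm^jM_P$. One inclusion is (\ref{eq:torsion}). The other holds because Theorem \ref{thm:main} describes the preimage of $\mm^jM_P$ in $R$ by $\KK$-linear operators of order $<j$. So the optimal number of operators of each order is given by the Hilbert function of $R_P/QR_P$.

In Example \ref{ex:insep} the orders are larger, but the count is the same. For all $g$ we have $\partial_x^{(p)}\bullet\bigl((x^p-t)g\bigr)\equiv g$ modulo $P$. Hence
\[
P^2=\{f:\ f\in P\ \text{ and }\ \partial_x^{(p)}\bullet f\in P\}.
\]
The number $p+1$ that is stated as the minimum for this ideal in \cite{CS} is the dimension of the bimodule generated by these two operators.
\end{example}

\begin{remark}
We return to the setting of Theorem \ref{thm:main}, with $\pi\ne0$. The number $m$ is optimal in two senses.

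First, suppose that $U$ is defined by linear conditions $B_i\bullet w\in Q_i$, where the $B_i$ are $\Lambda$-linear operators and the $Q_i$ are $P$-primary ideals. Lemma \ref{lem:mono}, applied over $\Lambda/\pi^N\Lambda$ for large $N$, shows that the multiplicities of the $Q_i$ add up to at least $m$. Equality holds in (\ref{eq:linear}).

Second, if $\FF$ is finite then every system of the shape (\ref{eq:main}) has at least $m$ equations. Indeed, $\delta^j(f-g)$ is a polynomial in the $\delta^i(f)$ and $\delta^i(g)$ for $i\le j$. So two vectors on which all equations take the same values modulo $P$ differ by an element of $U$. This gives $|\FF|^m=|R^r/U|\le|\FF|^{\sum e_i}$.

For imperfect $\FF$, the nonlinear equations (\ref{eq:main}) can sometimes be shortened. Let $P=\langle2,g\rangle\subset\ZZ[x_1,x_2]$ with $g=x_1-x_2-1$. For the $2$-derivation in the Introduction, $\delta(2a+gb)\equiv a^2+x_2b^2$ modulo $P$. Hence $P^2$, which has multiplicity $3$, is defined by $f\in P$ and $\delta(f)\in P$. We make no claim about the least number of nonlinear equations in such cases.
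\end{remark}

\section{Singular Rings and their Differential Operators}\label{sec6}

Let $R$ be a finitely generated algebra over any field $\KK$, and let $D(R)$ be its ring of $\KK$-linear differential operators. The operators in Theorem \ref{thm:count} take values in $R/P$. They lift to $D(R)$ when $R$ is smooth \cite[Proposition 3.12]{Cid}. On the cubic cone, some primary ideals have no Noetherian operators in $D(R)$; see \cite[Example 5.2]{Cid}. We now give the exact dividing line.

We call $R$ \emph{$D$-simple at $P$} if, for each $f\in R$ with nonzero image in $R_P$, there is $A\in D(R)$ with $A\bullet f\notin P$. Equivalently, $R_P$ is a simple module over $D(R_P)$. We refer to \cite{BJN,Smi} for this notion and its relation to differential powers.

\begin{theorem}\label{thm:sing}
For a prime $P$ of $R$, the following are equivalent:
\begin{enumerate}[(i)]
\item $R$ is $D$-simple at $P$.
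\item Every operator $R\to R/P$ has a multiple, by an element outside $P$, that lifts to $D(R)$.
\item Every $P$-primary ideal of multiplicity $m$ has $m$ Noetherian operators in $D(R)$.
\item Every $P$-primary ideal has some set of Noetherian operators in $D(R)$.
\end{enumerate}
If these hold for all $P$, then every ideal $I$ is defined by $\amult(R/I)$ conditions $A\bullet f\in P$, with $A\in D(R)$ and $P$ associated to $I$.
\end{theorem}

For instance, (i) holds in every direct summand of a polynomial ring \cite{Smi}, and hence in all normal toric rings. The difficulty in the proof is that (i) concerns one element of $R$ at a time, whereas (ii) is a statement about a completion.

\begin{proof}
Theorem \ref{thm:count} shows that (ii) implies (iii) and the last assertion. Clearly (iii) implies (iv). Assume (iv), and let $f$ be nonzero in $R_P$. By Krull's theorem, $f$ lies outside some symbolic power of $P$. One of the Noetherian operators of that ideal sends $f$ outside $P$, which gives (i). We prove that (i) implies (ii) in four steps.

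\smallskip\noindent\emph{Step 1: A supply of operators.}
For each associated prime $\mathfrak q$ of $R_P$, the nonzero ideal $H^0_{\mathfrak q}(R_P)$ is stable under $D(R)$, by (\ref{eq:torsion}). It is the unit ideal by (i), so $\mathfrak q$ is nilpotent. Inverting an element outside $P$ affects neither (i) nor (ii). We may thus assume that $R$ has only one associated prime.

Let $T=\KK[t_1,\ldots,t_d]\subseteq R$ be a Noether normalization. Then $R$ is torsion-free over $T$, and it embeds in the Artinian local ring $L=R\otimes_T\KK(t)$. By Hensel's lemma, the separable closure of $\KK(t)$ in the residue field of $L$ lifts to a subfield $L'\subseteq L$. The ring $L\otimes_{L'}L$ is Artinian and local, so the kernel of its multiplication map is nilpotent. Consequently, a $\KK$-linear map $L\to L$ that is a differential operator with respect to $L'$ is also one with respect to $L$.

Choose an $L'$-basis $b_1=1,b_2,\ldots,b_l$ of $L$, with coordinate functions $\rho_i:L\to L'$. The divided power derivatives $\partial_t^{(\alpha)}$ of $T$ extend to the separable extension $L'$ of $\KK(t)$. So the maps $\rho_i$ and $\partial_t^{(\alpha)}\rho_1$ are differential operators on $L$. Each of them has a multiple, by a nonzero element of $T$, that lies in $D(R)$.

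\smallskip\noindent\emph{Step 2: Passing to a completion.}
Let $C$ be the $\MM$-adic completion of $\FF\otimes_\KK R$. By (\ref{eq:torsion}), the elements of $D(R)$ extend to continuous $\FF$-linear differential operators on $C$. The set
\[
J=\{\sigma\in C:\ A\bullet\sigma\in\MM C\ \text{ for all }A\in D(R)\}
\]
is closed, and it is stable under multiplication by $\FF$ and by $R$. So it is an ideal. It is proper and stable under $D(R)$. By (\ref{eq:dual}), the ring $C$ is the $\FF$-linear dual of the space of all operators $R\to\FF$. Here $J$ is the annihilator of the $\FF$-span of the operators that come from $D(R)$. If $J=0$ then that span is the whole space, and (ii) follows by clearing denominators. It remains to prove $J=0$.

Let $\widehat T=\FF[[t_1-\overline t_1,\ldots,t_d-\overline t_d]]$, where $\overline t_i$ is the class of $t_i$ in $\FF$. This domain is flat over $T$. The ring $C$ is a direct factor of the finite $\widehat T$-algebra $\widehat T\otimes_TR$.

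\smallskip\noindent\emph{Step 3: The ideal $J$ is nilpotent.}
The ideal $J'=J+H^0_J(C)$ is stable under $D(R)$, by (\ref{eq:torsion}). It lies in no minimal prime of $C$. Indeed, if such a prime contains $J$, then some element outside that prime kills a power of $J$. Every prime of $C$ that contracts to zero in $\widehat T$ is minimal. Hence $J'$ contains the image of a nonzero series $\sigma\in\widehat T$.

Pick $\alpha$ such that $\partial_t^{(\alpha)}\bullet\sigma$ is a unit in $\widehat T$. Pick $0\ne h\in T$ such that $h\,\partial_t^{(\alpha)}\rho_1\in D(R)$. This operator acts on $T$ as $h\,\partial_t^{(\alpha)}$. By continuity, it acts in the same way on the image of $\widehat T$. Applying it to $\sigma$, we find $h\in J'$. As $h$ is a nonzerodivisor in $R$, condition (i) gives $A\in D(R)$ with $A\bullet h\notin P$. This is a unit of $C$ that lies in $J'$. Since $C$ is local and $J$ is proper, $H^0_J(C)$ contains a unit. So $J$ is nilpotent.

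\smallskip\noindent\emph{Step 4: The ideal $J$ is zero.}
Pick $0\neq h\in T$ with $h\rho_i\in D(R)$ for all $i$. These operators are $T$-linear, so their continuous extensions to $\widehat T\otimes_TR$ are the operators $1\otimes h\rho_i$. By (\ref{eq:torsion}), they preserve the direct factors, and on $C$ they agree with the extensions in Step 2. Let $\sigma\in J$, viewed in $\widehat T\otimes_TR\subseteq\widehat T\otimes_TL$. The element $(1\otimes h\rho_i)(\sigma)$ lies in $J$, so it is nilpotent. It also lies in $\widehat T\otimes_TL'$, which is reduced because $L'/\KK(t)$ is separable. Hence it is zero. Since $h$ is a unit in $L$, we conclude that $\sigma=\sum_ib_i\,(1\otimes\rho_i)(\sigma)=0$.
\end{proof}

Our last example shows that ``essentially of finite type'' cannot be weakened to ``excellent'' in Theorem \ref{thm:count}. This is so even in dimension one, and even if all $\ZZ$-linear operators are allowed.

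\begin{example}\label{ex:excellent}
Let $f=\exp(e^x-1)\in\QQ[[x]]$. The series $x,f,f'$ are algebraically independent. The field $F=\QQ(x,f)$ is countable, so there is $g\in\QQ[[x]]$ such that $1,f',g$ are linearly independent over $F$. The ring $\mathcal O=F\cap\QQ[[x]]$ is a discrete valuation ring with uniformizer $x$ and residue field $\QQ$. With $\varepsilon^2=0$, define the ring
\[
R=\Bigl\{a+\varepsilon\Bigl(b+g\,\frac{\partial a}{\partial f}\Bigr):\ a,b\in F\Bigr\}\ \cap\ \QQ[[x]][\varepsilon].
\]
Setting $\varepsilon=0$ maps $R$ onto $\mathcal O$, because $b\in\QQ[x^{-1}]$ can cancel the polar part of $g\,\partial a/\partial f$. The kernel is $P=\varepsilon\mathcal O=\varepsilon R$. Hence $R$ is Noetherian, and its zero ideal is $P$-primary of multiplicity $2$. The ring $R$ is excellent, because its reduction $\mathcal O$ is a discrete valuation ring of characteristic zero.

Let $\theta:R\to R/P=\mathcal O$ be a derivation, and put $c_1=\theta(x)$ and $c_2=\theta(\varepsilon)$. We have $R=\QQ[x,\varepsilon]+x^NR$ and $\theta(x^NR)\subseteq x^{N-1}\mathcal O$ for all $N\geq 1$. It follows that $\theta(a_0+\varepsilon a_1)=c_1a_0'+c_2a_1$ for all elements $a_0+\varepsilon a_1$ of $R$. Evaluating at $f+\varepsilon g\in R$ gives $c_1f'+c_2g\in F$. So $c_1=c_2=0$, and $\theta=0$.

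An operator $R\to R/P$ of positive order has an iterated bracket of order exactly one, and this would give a nonzero derivation. Thus all differential operators $R\to R/P$ are $R$-linear, and they vanish on $P$. The zero ideal of $R$ has no Noetherian operators.
\end{example}

\end{document}
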